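\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\K{\mathbb{K}}
\newcommand{\fqq}{\mathbb{F}_{q^2}}
\newcommand{\fqs}{\mathbb{F}_{q^6}}

\title{Weierstrass semigroups on the Giulietti--Korchm\'aros curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Beelen and Montanucci that describes the Weierstrass semigroup at every point of the Giulietti--Korchm\'aros curve. Both kinds of $\fqs$-rational points are handled by one symmetry argument, in which no gaps are counted. At the other points, a chord of the Hermitian curve replaces a power series computation, and the gaps are counted by averaging three base-$q$ digits. As a by-product, the generic semigroup has exactly $2q^2-q$ minimal generators when $q\ge 3$.
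\end{abstract}

\noindent{\em Math.~Subj.~Class.:} Primary: 11G20. Secondary: 14H05, 14H55.

\section{Introduction}

Let $P$ be a point of a nonsingular projective curve of genus $g$ over an algebraically closed field. The pole orders at $P$ of the nonzero functions that are regular elsewhere form the \textit{Weierstrass semigroup} $H(P)\subseteq\mathbb N=\{0,1,2,\dots\}$. Exactly $g$ natural numbers, the \textit{gaps} at $P$, lie outside $H(P)$; see \cite[Theorem 1.6.8]{Sti}. All but finitely many points share one semigroup, and the exceptions are the \textit{Weierstrass points}. Over finite fields these semigroups enter both St\"ohr--Voloch theory and the analysis of algebraic geometry codes. They have therefore been studied closely for \textit{maximal curves}, those attaining the Hasse--Weil upper bound; see the survey \cite{survey}.

For the Hermitian curve the semigroups were found by Garcia and Viana \cite{GV}. Giulietti and Korchm\'aros \cite{GK} constructed an $\fqs$-maximal cyclic cover $\cX$ of the Hermitian curve, now called the GK curve, and computed $H(P)$ for $P\in\cX(\fqq)$. The other $\fqs$-rational points were treated for $q\le 3$ by Fanali and Giulietti \cite{FG} and for $q\le 9$ by Duursma \cite{D}, who conjectured the general answer. Beelen and Montanucci \cite{BM} proved the conjecture and determined the semigroup at all remaining points. The purpose of this article is to give a simpler proof of the resulting classification.

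\begin{theorem}[{\cite[Theorem 1.1]{BM}}]\label{main}
Let $q$ be a prime power and $P$ a point of the GK curve $\cX$.
\begin{itemize}
\item If $P\in\cX(\fqq)$, then $H(P)=\langle q^3-q^2+q,\ q^3,\ q^3+1\rangle$.
\item If $P\in\cX(\fqs)\setminus\cX(\fqq)$, then
$$H(P)=\langle q^3-q+1,\ q^3+1,\ q^3+i(q^4-q^3-q^2+q-1)\mid i=0,\dots,q-1\rangle.$$
\item If $P\notin\cX(\fqs)$, then $H(P)=\mathbb N\setminus G$, where $G$ is the set of integers
\begin{equation}\label{eq:value}
iq^3+j+kq+m(q^2+1)+\sum_{s=1}^{q-2}n_s(s+1)q^2+1
\end{equation}
with $i,j,k,m,n_1,\dots,n_{q-2}\in\mathbb N$, $j\le q-1$ and
\begin{equation}\label{eq:weight}
i+j+k+mq+\sum_{s=1}^{q-2}n_s\bigl((s+1)q-s\bigr)\le q^2-2.
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{BM}}]\label{maincor}
A point of $\cX$ is a Weierstrass point if and only if it is $\fqs$-rational.
\end{corollary}

The only earlier proof of the last two cases known to us is that of \cite{BM}. We keep its method of producing gaps from differentials $f\,dz$, with $f$ a product of a few basic functions. We also keep its quotients of tangent lines, called $f_i$ and $h_s$ there and written $u^s\ell_2$ below. Related quotients occur in \cite{KN}, and the linear functions of Lemma \ref{lem:div} are taken from \cite{FG,D}. All the properties of these functions that we need are proved here. The proof differs from that of \cite{BM} in three places.
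\begin{itemize}
\item At rational points, \cite{BM} quotes the first case from \cite{GK}, and proves the second by computing the genus of the proposed semigroup through a lattice point count. We compute no such genus. Both cases follow from the fact that the single number $2g-1$ is a gap.
\item At the other points, \cite{BM} needs a function of valuation $q^2+1$, which is given by an explicit formula and checked by power series expansion. We obtain one from a chord of the Hermitian curve, and read off its valuation.
\item To show $|G|\ge g$, \cite{BM} introduces three families, proves that each is parametrized injectively, counts each, and proves that they are disjoint. We sort $G$ by residues modulo $q^3$, which leaves a single short sum.
\end{itemize}
Arguing by residue classes is not new in itself. Duursma \cite[Section 3]{D} organizes his computations by the least non-gaps modulo $q^3+1$. Beelen, Landi and Montanucci \cite{BLM} use Ap\'ery sets and digit expansions to compute the genera of semigroups on the Skabelund curve. The symmetry used in Section \ref{sec:rational} is the classical one for the Ap\'ery set of a symmetric semigroup \cite{Ap}.

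Section \ref{sec:curve} introduces the curve and the functions common to all cases. Section \ref{sec:rational} deals with the $\fqs$-rational points and Section \ref{sec:generic} with the others. Once the proof is complete, we deduce the minimal generators of the generic semigroup, whose number is asked for at the end of the arXiv version of \cite{BM}.

\section{The Giulietti--Korchm\'aros curve}\label{sec:curve}

We work over $\K=\overline{\mathbb F}_q$ and put
$$r=q^2-q+1,\qquad N=q^3+1=(q+1)r.$$
The GK curve $\cX$ is the nonsingular projective curve with affine equations
\begin{equation}\label{eq:GK}
y^{q+1}=x^q+x,\qquad z^r=y^{q^2}-y.
\end{equation}
The first equation defines the Hermitian curve $\cH$, a nonsingular plane curve of degree $q+1$. It has one point $Q_\infty$ at infinity, where $x$ and $y$ have poles of orders $q+1$ and $q$. On $\cH$, the function $y^{q^2}-y$ has a pole of order $q^3$ at $Q_\infty$ and simple zeros at the $q^3$ affine $\fqq$-rational points. Hence $\cX\to\cH$ is a Kummer cover of degree $r$, totally ramified over these $N$ points and unramified elsewhere; see \cite[Proposition 3.7.3]{Sti}. An affine point $(a,b,c)$ of $\cX$ is $\fqq$-rational exactly when $c=0$. At the point $P_\infty$ over $Q_\infty$, the functions $x,y,z$ have poles of orders $N$, $N-r$, $N-1$, and they have no other poles.

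By the Hurwitz formula, the genus $g$ of $\cX$ satisfies
$$2g-2=r(q+1)(q-2)+(r-1)N=(q^2-2)N,$$
that is, $g=(q^5-2q^3+q^2)/2$. Write $L_d$ for the Riemann--Roch space $L(dNP_\infty)$. Then $1,x,y,z\in L_1$ and $L_dL_{d'}\subseteq L_{d+d'}$. Also, $L_d$ contains the space $L(d(q+1)Q_\infty)$ of $\cH$.

The Jacobian matrix of \eqref{eq:GK} with respect to $(x,y)$ is everywhere invertible, so $z-c$ is a local parameter at each affine point $(a,b,c)$. Therefore $dz$ has no affine zeros or poles, and
\begin{equation}\label{eq:dz}
(dz)_\cX=(2g-2)P_\infty=(q^2-2)NP_\infty.
\end{equation}
Gaps will come from the following standard fact.

\begin{proposition}\label{prop:gap}
If $\omega\ne0$ is a regular differential, then $v_P(\omega)+1\notin H(P)$.
\end{proposition}
\begin{proof}
If $f$ had pole divisor $(v_P(\omega)+1)P$, then $f\omega$ would have a simple pole at $P$ and no other pole, contradicting the residue theorem.
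\end{proof}

For an affine point $P=(a,b,c)$ of $\cX$ and $k\ge0$, define the points
$$Q_k=(a^{q^{2k}},b^{q^{2k}})\in\cH,\qquad P'=(a^{q^6},b^{q^6},c^{q^6})\in\cX,$$
and the following functions in $L_1$:
$$\ell_k=x+a^{q^{2k+1}}-b^{q^{2k+1}}y,\qquad \tau=x+a^{q^3}-b^{q^3}y-c^{q^3}z.$$

\begin{lemma}\label{lem:div}
We have
$$(\ell_k)_\cH=qQ_k+Q_{k+1}-(q+1)Q_\infty,\qquad (\tau)_\cX=q^3P+P'-NP_\infty.$$
\end{lemma}
\begin{proof}
For the first formula it suffices to take $k=0$. The equation of $\cH$ gives $\ell_0(Q_0)=\ell_0(Q_1)=0$ and
$$\ell_0^q+\ell_0=(y-b)^q(y-b^{q^2}).$$
So $\ell_0$ vanishes at $Q_0$ to order at least $q$, and at least $q+1$ if $Q_1=Q_0$. As its pole divisor is $(q+1)Q_\infty$, we have found all its zeros.

For the second formula, \eqref{eq:GK} gives
$$z^N=(y^{q^3}-y^q)(y^{q^2}-y)=y^{(q+1)q^2}-y^{(q+1)q}+y^{q+1}-y^N=x^{q^3}+x-y^N.$$
It follows that $\tau(P)=\tau(P')=0$ and
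$$\tau^{q^3}+\tau=(y-b)^{q^3}(y-b^{q^6})+(z-c)^{q^3}(z-c^{q^6}).$$
Since $\tau$ has pole divisor $NP_\infty$, we conclude in the same way.
\end{proof}

In particular, $\ell_k=0$ is the tangent to $\cH$ at $Q_k$, and the function $u=\ell_0^q/\ell_1$ has divisor
\begin{equation}\label{eq:u}
(u)_\cH=q^2Q_0-Q_2-(q-1)(q+1)Q_\infty.
\end{equation}
The remaining functions in the proof are obtained by cancelling the pole of a power of $u$ with a line through $Q_2$. We begin with the tangent at $Q_2$.

\begin{lemma}\label{lem:fun}
Suppose $c\ne0$. Then $Q_0,Q_1,Q_2$ are distinct, $v_P(\ell_0)=q$ and $v_P(u)=q^2$. For $0\le s\le q-1$ we have $u^s\ell_2\in L_{s(q-1)+1}$ and
$$v_P(u^s\ell_2)=\begin{cases}sq^2+1&\text{if }P\in\cX(\fqs),\\ sq^2&\text{otherwise.}\end{cases}$$
\end{lemma}
\begin{proof}
Since $b^{q^2}-b=c^r\ne0$, we have $Q_0\ne Q_1$ and $Q_1\ne Q_2$, and the lines $\ell_0=0$ and $\ell_1=0$ are different. The first line joins $Q_1$ to $Q_0$ and the second joins $Q_1$ to $Q_2$, so $Q_0\ne Q_2$.

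The cover is unramified at $P$, so $v_P=v_{Q_0}$ on $\K(\cH)$. Lemma \ref{lem:div} and \eqref{eq:u} now give $v_P(\ell_0)=q$, $v_P(u)=q^2$ and
$$(u^s\ell_2)_\cH=sq^2Q_0+(q-s)Q_2+Q_3-(s(q-1)+1)(q+1)Q_\infty.$$
It remains to see that $Q_3=Q_0$ if and only if $P'=P$. Clearly $P'=P$ implies $Q_3=Q_0$. Conversely, if $Q_3=Q_0$, then $0=\tau(P)-\tau(P')=c^{q^3}(c^{q^6}-c)$, whence $P'=P$.
\end{proof}

From now on, the base-$q$ digits of an integer $0\le e<q^3$ are denoted by $e_0,e_1,e_2$, so that $e=e_0+e_1q+e_2q^2$.

\section{The Weierstrass semigroup $H(P)$ for $P\in\cX(\fqs)$}\label{sec:rational}

Fix $P\in\cX(\fqs)$, and let $T$ be the semigroup that Theorem \ref{main} assigns to $P$. Thus $T=\langle N,N-1,N-r\rangle$ if $P\in\cX(\fqq)$, and $T=\langle N,N-q,t_0,\dots,t_{q-1}\rangle$ otherwise, where
$$t_i=q^3+i(q^4-q^3-q^2+q-1)=(i(q-1)+1)N-(iq^2+1).$$
We prove the two inclusions between $T$ and $H(P)$ in turn.

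\subsection{$T\subseteq H(P)$}

\begin{proposition}\label{prop:contained}
We have $T\subseteq H(P)$ and $2g-1\notin H(P)$.
\end{proposition}
\begin{proof}
For $P=P_\infty$, use the functions $x,y,z$ and apply Proposition \ref{prop:gap} to $dz$. For $P=(a,b,c)$ we have $(\tau)_\cX=NP-NP_\infty$. By \eqref{eq:dz}, the differential $\tau^{q^2-2}dz$ has divisor $(2g-2)P$, so $2g-1$ is a gap. Moreover, for nonzero $f\in L_d$ the function $f/\tau^d$ is regular outside $P$, so
$$dN-v_P(f)\in H(P).$$
If $c=0$, apply this to $1,z,y-b\in L_1$, whose valuations are $0,1,r$. If $c\neq0$, apply it to $1$, $\ell_0$ and $u^i\ell_2$; by Lemma \ref{lem:fun} these give $N$, $N-q$ and $t_i$.
\end{proof}

\subsection{$H(P)\subseteq T$}

Put $w=2g-1+N=q^2N-q^3$.

\begin{lemma}\label{lem:split}
Every residue class modulo $N$ contains an integer $t$ such that both $t$ and $w-t$ lie in $T$.
\end{lemma}
\begin{proof}
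Consider the class of $-e$, where $0\le e\le q^3$.

If $P\in\cX(\fqq)$, write $e=j+kr$ with $0\le j\le r-1$ and $0\le k\le q$. Since $w=(r-1)(N-1)+q(N-r)$, we may take $t=j(N-1)+k(N-r)$.

Now let $P\notin\cX(\fqq)$. We use the two decompositions
$$w=q^2(N-q)=t_{q-1}+(q-1)t_0+(q-1)(N-q).$$
If $q\mid e$, the first shows that we may take $t=(e/q)(N-q)$. Otherwise $e<q^3$ and $e_0\ge1$, and we take
$$t=t_{e_2}+(e_0-1)t_0+e_1(N-q)\equiv-e\pmod N.$$
Because $t_{e_2}+t_{q-1-e_2}=t_0+t_{q-1}$, the second decomposition gives
\[w-t=t_{q-1-e_2}+(q-1-e_0)t_0+(q-1-e_1)(N-q)\in T.\qedhere\]
\end{proof}

\begin{theorem}\label{th:rational}
For every $P\in\cX(\fqs)$ we have $H(P)=T$.
\end{theorem}
\begin{proof}
Let $h\in H(P)$ and choose $t\equiv h\pmod N$ as in Lemma \ref{lem:split}. If $h<t$, then $t-h-N$ is a nonnegative multiple of $N$. Since $T\subseteq H(P)$, we get
$$2g-1=h+(w-t)+(t-h-N)\in H(P),$$
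contradicting Proposition \ref{prop:contained}. Hence $h-t$ is a nonnegative multiple of $N$, and $h\in T$.
\end{proof}

\section{The Weierstrass semigroup $H(P)$ for $P\notin\cX(\fqs)$}\label{sec:generic}

Now fix $P=(a,b,c)\notin\cX(\fqs)$, so that $c\ne0$ and $P'\ne P$. We first show that $G$ consists of gaps, and then exhibit $g$ elements of $G$.

\subsection{Construction of functions}

Let $\lambda$ be a linear polynomial in $x,y$ defining the chord through $Q_0$ and $Q_2$.

\begin{lemma}\label{lem:chord}
We have $v_P(\lambda)=1$, $u\lambda\in L_q$ and $v_P(u\lambda)=q^2+1$.
\end{lemma}
\begin{proof}
The tangent at $Q_0$ meets $\cH$ only in $Q_0$ and $Q_1$, so it misses $Q_2$. The chord is therefore not this tangent, and $v_P(\lambda)=v_{Q_0}(\lambda)=1$. Since $\lambda\in L_1$ vanishes at $Q_2$, the other claims follow from \eqref{eq:u}.
\end{proof}

\begin{proposition}\label{prop:Ggaps}
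Every element of $G$ is a gap at $P$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:div}, \ref{lem:fun} and \ref{lem:chord}, each function in the following table lies in $L_d$ and has the stated valuation. Here $1\le s\le q-2$.
$$\begin{array}{c|ccccc}
 &\tau&\lambda&\ell_0&u\lambda&u^{s+1}\ell_2\\ \hline
d&1&1&1&q&(s+1)q-s\\
v_P&q^3&1&q&q^2+1&(s+1)q^2
\end{array}$$
If \eqref{eq:weight} holds, then $f=\tau^i\lambda^j\ell_0^k(u\lambda)^m\prod_s(u^{s+1}\ell_2)^{n_s}$ lies in $L_{q^2-2}$, so $f\,dz$ is regular by \eqref{eq:dz}. The integer \eqref{eq:value} equals $v_P(f\,dz)+1$, which is a gap by Proposition \ref{prop:gap}.
\end{proof}

\subsection{$|G|=g$}

Write $[C]=1$ if the condition $C$ holds and $[C]=0$ otherwise. For $0\le e<q^3$ put
$$\delta(e)=e_0+e_1+(q-1)e_2+[e_0<e_2].$$

\begin{theorem}\label{th:generic}
For $P\notin\cX(\fqs)$, the set of gaps at $P$ equals $G$. It also equals
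$$G_0=\{iq^3+e+1\mid 0\le e<q^3,\ 0\le i\le q^2-2-\delta(e)\}.$$
\end{theorem}
\begin{proof}
Given $i$ and $e$, choose the other parameters as follows, setting those not mentioned to zero:
$$\begin{array}{ll}
j=e_0-e_2,\quad k=e_1,\quad m=e_2&\text{if }e_0\ge e_2,\\[2pt]
j=e_0,\quad k=e_1,\quad n_{e_2-1}=1&\text{if }e_0<e_2\text{ and }e_2\ge2,\\[2pt]
k=e_1+q&\text{if }e_0=0\text{ and }e_2=1.
\end{array}$$
In each case $j\le q-1$, the integer \eqref{eq:value} is $iq^3+e+1$, and the left side of \eqref{eq:weight} is $i+\delta(e)$. Thus $G_0\subseteq G$.

Different pairs $(i,e)$ give different integers $iq^3+e+1$. Each digit of $e$ has mean $(q-1)/2$, so $e_0+e_1+(q-1)e_2$ has mean $(q^2-1)/2$. The inequality $e_0<e_2$ holds for $q\binom q2$ values of $e$. Hence
$$|G_0|\ge\sum_{e=0}^{q^3-1}\bigl(q^2-1-\delta(e)\bigr)=\frac{q^3(q^2-1)}2-\frac{q^2(q-1)}2=g.$$
There are exactly $g$ gaps at $P$, so Proposition \ref{prop:Ggaps} finishes the proof.
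\end{proof}

Theorems \ref{th:rational} and \ref{th:generic} together prove Theorem \ref{main}. Corollary \ref{maincor} follows: the semigroup $\mathbb N\setminus G$ occurs at all but finitely many points, and $q^3+1$ belongs to $G$ but is a non-gap at every $\fqs$-rational point.

The description of the gaps by digits also yields the generators. For $0\le e<q^3$ put
$$A(e)=\bigl(e_0+e_1+(q-1)e_2+[e_0\le e_2]\bigr)q^3-e.$$

\begin{corollary}\label{cor:gens}
For $P\notin\cX(\fqs)$, the semigroup $H(P)$ is generated by the $2q^2-q$ integers $A(e)$ with $e_0\in\{0,e_2+1\}$. If $q\ge3$, this is its minimal generating set.
\end{corollary}
\begin{proof}
The integer $\bar e=q^3-1-e$ has digits $q-1-e_0$, $q-1-e_1$, $q-1-e_2$, so
$$q^2-1-\delta(\bar e)=e_0+e_1+(q-1)e_2-[e_0>e_2]\ge0.$$
Thus $A(e)=(q^2-1-\delta(\bar e))q^3+\bar e+1$. By Theorem \ref{th:generic}, this is the least positive element of $H(P)$ congruent to $-e$ modulo $q^3$. As $A(0)=q^3$, the integers $A(e)$ generate $H(P)$. If $e_0\notin\{0,e_2+1\}$, then $A(e)=A(e-1)+A(1)$ is redundant. This leaves $q^2+q(q-1)$ generators.

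Let $q\ge3$, and suppose that $A(e)$ is a sum of two positive elements of $H(P)$. By the minimality of $A(e)$, these have the form $A(e')$ and $A(e'')$, with $e'+e''\equiv e\pmod{q^3}$. Let $\kappa_0,\kappa_1,\kappa_2\in\{0,1\}$ be the carries in this addition:
$$e_0'+e_0''=e_0+q\kappa_0,\quad e_1'+e_1''+\kappa_0=e_1+q\kappa_1,\quad e_2'+e_2''+\kappa_1=e_2+q\kappa_2.$$
The equation $A(e)=A(e')+A(e'')$ becomes
$$[e_0\le e_2]=[e_0'\le e_2']+[e_0''\le e_2'']+(q-1)\kappa_0+\kappa_1+(q^2-q-1)\kappa_2.$$
Since $q\ge3$, this forces $\kappa_0=0$. If $e_0=0$, then $e_0'=e_0''=0$ and the right side is at least $2$, which is impossible. If $e_0=e_2+1$, then every term on the right vanishes, so $e_0-e_2=(e_0'-e_2')+(e_0''-e_2'')\ge2$, again a contradiction.
\end{proof}

\begin{example}
For $q=2$, Corollary \ref{cor:gens} gives the generators $7,8,12,13,14,18$, of which only $14$ is redundant. For $q=3$ it gives the $15$ minimal generators
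$$26,\ 27,\ 50,\ 51,\ 72,\ 74,\ 75,\ 96,\ 97,\ 117,\ 120,\ 121,\ 141,\ 145,\ 165,$$
and for $q=4$ it gives $28$ minimal generators. All three results agree with the computations reported in \cite{BM}.
\end{example}

\end{document}
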